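\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Homeo}{Homeo}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\G}{\mathcal G}
\newcommand{\LL}{\mathcal L}
\newcommand{\ZZ}{\mathcal Z}

\begin{document}
\title{Group actions on surfaces with one area preserving element}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\G$ be an almost simple group containing the integer Heisenberg group. Franks and Handel proved that $\G$ has only finite actions on closed oriented surfaces by area preserving diffeomorphisms. We show that it is enough for a single element, the generator of the center of the Heisenberg group, to act by an area preserving diffeomorphism. The rest of $\G$ may act by arbitrary homeomorphisms and need not preserve any measure. There is one exception, in which that element is a pseudo-rotation of the sphere. It does occur for some $\G$, but not for finite index subgroups of $SL(n,\Z)$ with $n\ge3$.
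\end{abstract}

\section{Introduction and notation}

Zimmer's program \cite{Z} predicts that a higher rank lattice has essentially no actions on manifolds of small dimension. For $SL(n,\Z)$ acting on closed surfaces this is now well understood when the action is differentiable. Much less is known for actions by homeomorphisms. Our purpose is to show that, in the theorem of Franks and Handel \cite{FH1} on area preserving actions, both differentiability and invariance of area are needed for only one element of the group.

\begin{defn}
A group is \emph{almost simple} if each of its normal subgroups is finite or of finite index.
\end{defn}

By Margulis' normal subgroup theorem \cite{Mar}, finite index subgroups of $SL(n,\Z)$, $n\ge 3$, are almost simple. They also contain copies of the three-dimensional integer Heisenberg group, which is generated by two elements $G,H$ that commute with $F=[G,H]=G^{-1}H^{-1}GH$. The element $F$ generates the center, and
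\begin{equation}\label{eq:heis}
F^{k^2}=[G^k,H^k]\qquad\text{for all }k.
\end{equation}

Throughout, $S$ is a closed connected oriented surface with a smooth area form $\omega$. We write $\Diff_\omega(S)$ for the group of smooth diffeomorphisms preserving $\omega$, and a subscript $0$ denotes an identity component. An element of $\Diff_\omega(S^2)$ always has two fixed points, by Poincar\'e recurrence and Brouwer's plane translation theorem. It is a \emph{pseudo-rotation} if it has no other periodic points. Here is the main result.

\begin{thm}\label{main}
Let $\G$ be an almost simple group containing a copy of the three-dimensional integer Heisenberg group, with center generated by $F$. Let $\phi\colon\G\to\Homeo(S)$ be a homomorphism such that $\phi(F)\in\Diff_\omega(S)$. Then either $\phi$ factors through a finite group, or $S=S^2$ and $\phi(F)$ is a pseudo-rotation.
\end{thm}

The second alternative cannot occur if the whole Heisenberg group acts by diffeomorphisms (Remark~\ref{rem:FH}), so Theorem~\ref{main} contains the main theorem of \cite{FH1}. It also cannot occur for the lattices that motivate the question. Recall that a \emph{transvection} is a matrix $F\in SL(n,\Z)$ for which $F-I$ has rank one.

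\begin{thm}\label{lattice}
Let $\Gamma$ be a finite index subgroup of $SL(n,\Z)$, $n\ge3$, acting on $S$ by homeomorphisms. If some transvection in $\Gamma$ acts by a map topologically conjugate to an area preserving diffeomorphism, then the action factors through a finite group.
\end{thm}

Both theorems rest on a statement about one diffeomorphism and the homeomorphisms commuting with it. An element $F$ of a finitely generated group is \emph{distorted} if the word length $|F^k|$ is $o(k)$. By \eqref{eq:heis}, the center of the Heisenberg group is distorted.

\begin{thm}\label{undistorted}
Let $F\in\Diff_\omega(S)_0$ have infinite order. If $S=S^2$, assume that $F$ is not a pseudo-rotation, and if $S=T^2$, assume that $F$ has a periodic point. Then $F$ is undistorted in every finitely generated subgroup of $\Homeo(S)_0$ in which it is central.
\end{thm}

Centrality matters here: Calegari and Freedman \cite{CF} showed that every homeomorphism of $S^2$ is distorted in some finitely generated group of homeomorphisms.

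Polterovich \cite{P} proved finiteness for area preserving actions of nonuniform higher rank lattices by diffeomorphisms of surfaces of positive genus. Franks and Handel treated all $S$ in \cite{FH1}, and in \cite{FH3} they extended their result to $C^1$ actions with more general invariant measures. For $SL(n,\Z)$ with $n\ge4$, no invariant measure is needed, by Brown, Fisher and Hurtado \cite{BFH} and, in the $C^1$ case, Brown, Damjanovi\'c and Zhang \cite{BDZ}. Lee and Miller \cite{LM} recently proved that smooth measure preserving actions of discrete Kazhdan groups on closed surfaces are finite. In all of this work every element of the group is differentiable. On the circle, Witte's theorem \cite{Wi} needs no regularity at all.

For the class of almost simple groups, neither hypothesis on $\phi(F)$ in Theorem~\ref{main} can be dropped, and the exception cannot be removed (Examples~\ref{ex:lip} and~\ref{ex:cal}). For $SL(n,\Z)$ with $n\ge 4$ one expects Theorem~\ref{lattice} to hold with no hypothesis on any element. We do not prove this, and we do not treat the case in which the transvection is only an area preserving homeomorphism.

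As in \cite{FH1}, we play \eqref{eq:heis} against the periodic points found in \cite{FH2}, and we measure twisting by winding numbers, in the manner of Gambaudo and Ghys \cite{GG}. The difficulty is that the winding numbers of a homeomorphism are unbounded on pairs of nearby points. We use the derivative of $F$ alone to find periodic points that no commuting homeomorphism can push close to $\Fix(F)$. Pseudo-rotations are handled by a separate argument with three curves in an annulus.

\section{Winding numbers and periodic points}

This section sets up the winding cocycle and recalls three theorems on periodic points.

If $S=S^2$, let $X$ be the Riemann sphere and let $\LL=\Homeo(S^2)_0$. If $S$ has positive genus, write $S=X/\pi$, where either $X=\C$ and $\pi$ is a lattice of translations, or $X$ is the unit disk and $\pi$ is a Fuchsian group. Give $X$ its flat or hyperbolic metric. An isotopy of $S$ starting at the identity lifts to an isotopy $g_t$ of $X$ starting at the identity, and we let $\LL$ be the group of all time one maps $g_1$ so obtained. Elements of $\LL$ commute with $\pi$ and move points a bounded distance. The projection $\LL\to\Homeo(S)_0$ is onto. Its kernel is $\pi$ for the torus and is trivial in higher genus.

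We define a space $Q$ of configurations and a continuous function $\chi\colon Q\to\C\setminus\{0\}$. In positive genus,
\[
Q=\{(c,a)\in X^2: c\ne a\},\qquad \chi(c,a)=c-a .
\]
On the sphere, $\chi$ is the cross ratio:
\[
Q=\{(a,b;c,d)\in X^4:\{a,b\}\cap\{c,d\}=\emptyset\},\qquad
\chi(a,b;c,d)=\frac{(c-a)(d-b)}{(c-b)(d-a)} .
\]
We allow $a=b$ and $c=d$, and in either case $\chi=1$. The space $Q$ is always connected.

For $g\in\LL$ choose an isotopy $g_t$ as above. For $z\in Q$, let $2\pi\lambda_g(z)$ be the total change in the argument of $\chi(g_tz)$ as $t$ goes from $0$ to $1$. The function $\lambda_g$ is continuous. A second isotopy changes it by an integer constant, and this constant is zero. On the sphere this is seen by taking $a=b$. In positive genus it is seen by sending $c$ and $a$ to distinct points of the circle at infinity, in which case $\lambda_g(c,a)\to0$ for any isotopy. On the sphere, the multiplicative properties of $\chi$ give
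\begin{equation}\label{eq:add}
\begin{aligned}
\lambda_g(a,b';c,d)&=\lambda_g(a,b;c,d)+\lambda_g(b,b';c,d),\\
\lambda_g(a,b;c,c')&=\lambda_g(a,b;c,d)-\lambda_g(a,b;c',d),
\end{aligned}
\end{equation}
whenever all terms are defined.

\begin{lemma}\label{winding}
Let $g,h\in\LL$ and $z\in Q$.
\begin{description}
\item[(1)] $\lambda_{gh}(z)=\lambda_g(hz)+\lambda_h(z)$.
\item[(2)] If $gz=z$, then $\lambda_g(z)\in\Z$ and $\lambda_{g^k}(z)=k\lambda_g(z)$. If also $h$ commutes with $g$, then $\lambda_g(hz)=\lambda_g(z)$.
\end{description}
In positive genus the following also hold.
\begin{description}
\item[(3)] If $T\in\pi$, then $|\lambda_g(Tz)-\lambda_g(z)|\le1$, and the difference is zero if $gz=z$.
\item[(4)] There is $R$, depending only on $g$, such that if $g$ fixes $c$ and $a$ and $\lambda_g(c,a)\ne0$, then $c$ and $a$ are at distance at most $R$.
\end{description}
\end{lemma}

\begin{proof}
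Concatenating isotopies gives (1). Then (2) follows by applying (1) to $g^k$ and to both sides of $gh=hg$.

For (3), use that $g_t$ commutes with $T$ and that $(Tc-Ta)^2=(c-a)^2T'(c)T'(a)$. For a continuous branch of $\arg T'$ on $X$, the difference in question equals
\[
\frac1{4\pi}\bigl(\arg T'(gc)-\arg T'(c)+\arg T'(ga)-\arg T'(a)\bigr).
\]
The oscillation of $\arg T'$ on $X$ is at most $2\pi$.

For (4), the tracks of $g_t$ have bounded diameter. If $c$ and $a$ are far apart, their tracks are loops in disjoint balls, so $t\mapsto(g_tc,g_ta)$ is contractible in $Q$.
\end{proof}

Let $f\in\LL$, and on the sphere assume that $f$ has at least three fixed points. A \emph{center} $e$ for $f$ is a fixed point $a$ in positive genus, and an ordered pair $(a,b)$ of distinct fixed points on the sphere. Removing these points from $X$ leaves an invariant open annulus $A_e$, on which $f$ is isotopic to the identity.

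On the sphere choose a fixed point $d\in A_e$. The function
\[
c\mapsto\lambda_f(c,a),\qquad\text{respectively}\qquad c\mapsto\lambda_f(a,b;c,d),
\]
is the angular displacement of a lift of $f|_{A_e}$ to the universal cover of $A_e$. So if $f^qc=c$, the rotation number of $c$ for this lift is
\begin{equation}\label{eq:rot}
\lambda_{f^q}(c,a)/q,\qquad\text{respectively}\qquad\lambda_{f^q}(a,b;c,d)/q .
\end{equation}
Its class $\rho_e(c)\in\Q/\Z$ does not depend on the lift, and hence not on $d$. It vanishes if $c$ is fixed, and it changes sign when $a$ and $b$ are interchanged. By Lemma~\ref{winding}, $\rho_{he}(hc)=\rho_e(c)$ if $h\in\pi$ or if $h\in\LL$ commutes with $f$.

Recall that $F\in\Diff_\omega(S)_0$ is \emph{Hamiltonian} if $S=S^2$, or if $F$ has a lift $f\in\LL$ whose mean rotation vector in $H_1(S;\R)$ is zero. The latter holds whenever the maximal displacement of $f^k$ is $o(k)$.

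\begin{thm}[Franks and Handel {\cite[Theorem 1.1]{FH2}}]\label{FHper}
Let $F\ne id$ be a Hamiltonian diffeomorphism of $S$, with at least three fixed points if $S=S^2$. Then $F$ has periodic points of arbitrarily large period.
\end{thm}

\begin{thm}[Le Calvez \cite{LC2}; Kolev \cite{K} for diffeomorphisms]\label{linked}
Let $c$ be a periodic point, not fixed, of an orientation preserving homeomorphism of the plane. Then there is a fixed point $a$ such that the rotation number of $c$ in $\R^2\setminus\{a\}$ is a nonzero element of $\Q/\Z$.
\end{thm}

A homeomorphism of the open annulus has the \emph{intersection property} if every essential simple closed curve meets its image. We use the following version of the Poincar\'e--Birkhoff theorem, which goes back to Franks \cite{F1}.

\begin{thm}[\cite{LC1,Wa}]\label{PB}
Let $h$ be a homeomorphism of the open annulus that is isotopic to the identity and has the intersection property, and fix a lift of $h$. If $h$ has periodic points with rotation numbers $\rho_1<\rho_2$, then every reduced fraction $p/q\in(\rho_1,\rho_2)$ is the rotation number of a point of period $q$.
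\end{thm}

\section{The proof of Theorem~\ref{main}}

In this section $f\in\LL$ is an element of $\Diff_\omega(S)_0$ if $S=S^2$, and a lift of one otherwise.

\begin{prop}\label{key}
Suppose that $f$ has a periodic point that is not fixed, and, if $S=S^2$, that $f$ has at least three fixed points. Then $f$ is undistorted in every finitely generated subgroup of $\LL$ in which it is central.
\end{prop}

The proof needs two lemmas. Call a reduced fraction $p/q$ \emph{admissible} if $q\ge3$ is odd and $e^{2\pi ip/q}$ is not an eigenvalue of $Df$ at any fixed point of $f$. The derivatives are real, so $-p/q$ is then admissible too.

\begin{lemma}\label{dense}
Admissible fractions are dense in $\R$.
\end{lemma}

\begin{proof}
Let $J$ be a compact interval disjoint from $\frac12\Z$. The fixed points at which $Df$ has an eigenvalue in $e^{2\pi iJ}$ project to a closed subset of $S$. At such a point the eigenvalues are not real, so it is an isolated fixed point. The subset is therefore finite. Hence all but finitely many of the fractions in $J$ with odd denominator $q\ge 3$ are admissible.
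\end{proof}

On the sphere we assume from now on that $f$ has at least three fixed points. For an admissible $p/q$, put
\[
P(p/q)=\{c\in X: f^qc=c\ \text{ and }\ \rho_e(c)=p/q \bmod 1\ \text{ for some center } e\}.
\]
This set is disjoint from $\Fix(f)$. It is invariant under $\pi$ and under every element of $\LL$ that commutes with $f$. The next lemma is where differentiability enters. Its first step is the observation of Shub and Sullivan \cite{SS} on periodic points accumulating at a fixed point.

\begin{lemma}\label{closed}
If $p/q$ is admissible, then $P(p/q)$ is closed in $X$.
\end{lemma}

\begin{proof}
Let $c_n\in P(p/q)$ converge to $c$, with centers $e_n=a_n$ or $e_n=(a_n,b_n)$. In positive genus $a_n$ stays within bounded distance of $c_n$, by \eqref{eq:rot} and Lemma~\ref{winding}(4). So in all cases we may assume that $a_n\to a$, and on the sphere that $b_n\to b$. These limits are fixed points, and a priori $a=b$ is possible. On the sphere choose a fixed point $d\notin\{a,b\}$. For large $n$ it can be used in \eqref{eq:rot} for $e_n$.

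Suppose first that $c\ne a$, and on the sphere also that $c\neq b$. Then the configurations $(c_n,a_n)$ or $(a_n,b_n;c_n,d)$ converge in $Q$. They are fixed by $f^q$, so the values of $\lambda_{f^q}$ on them are integers and are eventually constant. The limiting value is congruent to $p$ modulo $q$. In particular it is nonzero, so $a\ne b$ on the sphere. Thus $c\in P(p/q)$.

It remains to exclude $c=a$. (The case $c=b$ is the same, with $-p$ in place of $p$.) Work in a chart at $a$ and let $D=Df(a)$. Since $f$ is $C^1$,
\[
f(u)-f(v)=D(u-v)+o(|u-v|)\qquad\text{as }u,v\to a .
\]
Let $v_n=fc_n-c_n$, which is not zero. By induction, $f^{j+1}c_n-f^jc_n=D^jv_n+o(|v_n|)$ for $0\le j<q$. The left sides sum to zero. Dividing by $|v_n|$ and taking a limit, we see that $I+D+\dots+D^{q-1}$ is singular. So $D$ has an eigenvalue $\zeta\ne1$ with $\zeta^q=1$. As $q$ is odd, $\zeta$ is not real, and the eigenvalues of $D$ are $\zeta$ and $\bar\zeta$.

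It follows that $a$ is an isolated fixed point, so $a_n=a$ for large $n$. On the sphere $b_n\ne a_n$, so $b\ne a$. Moreover $(b,b_n;c_n,d)$ converges in $Q$ to $(b,b;a,d)$, so $\lambda_{f^q}(b,b_n;c_n,d)=0$ for large $n$. By \eqref{eq:add} we may replace $b_n$ by $b$. Thus, in all cases, there is a single center $e$ with $\rho_e(c_n)=p/q$ for all large $n$.

After a linear change of the chart, $D$ is a rotation through an angle $2\pi\theta$, with $e^{2\pi i\theta}\in\{\zeta,\bar\zeta\}$. A punctured neighborhood of $a$ is an essential subannulus of $A_e$, so the polar angle of this chart can be used to compute the rotation numbers of orbits that stay near $a$. The angular displacement of a suitable lift tends to $\theta$ at $a$, and the whole orbit of $c_n$ tends to $a$. Hence $p/q=\pm\theta \bmod 1$. This contradicts admissibility.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{key}]
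We first find a center $e$ such that $A_e$ contains both a fixed point and a periodic point with $\rho_e\ne0$. In positive genus, apply Theorem~\ref{linked} to the plane $X$. It gives a center $a$, and the other points of the orbit $\pi a$ are fixed points in $A_e$. On the sphere, choose any fixed point $b$ and apply Theorem~\ref{linked} to $X\setminus\{b\}$. It gives a center $(a,b)$, and there is a third fixed point $d$ by hypothesis.

An essential simple closed curve in $A_e$ bounds a disk of finite area containing $a$. If the curve missed its image, then this disk and its image would be strictly nested, which is impossible since $f$ preserves area. So $f|_{A_e}$ has the intersection property. By Theorem~\ref{PB} and Lemma~\ref{dense}, there are distinct admissible fractions $p/q$ and $p'/q'$ and points $c,c'\in A_e$, of periods $q$ and $q'$, whose rotation numbers \eqref{eq:rot} are $p/q$ and $p'/q'$.

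Let $\ZZ\subset\LL$ be a finitely generated group in which $f$ is central. We claim that there are $m\ge1$ and $z\in Q$ such that
\begin{description}
\item[(a)] $f^mz=z$ and $\lambda_{f^m}(z)\ne0$;
\item[(b)] for each $g\in\LL$, the function $\lambda_g$ is bounded on the orbit $\ZZ z$.
\end{description}

On the sphere take $m=qq'$ and $z=(a,b;c,c')$. By \eqref{eq:add}, $\lambda_{f^m}(z)=pq'-p'q\ne0$. The orbit $\ZZ z$ lies in
\[
\Fix(f)\times\Fix(f)\times P(p/q)\times P(p'/q').
\]
By Lemma~\ref{closed} this is a compact subset of $Q$, which gives (b).

In positive genus take $m=q$ and $z=(c,a)$, so that $\lambda_{f^m}(z)=p\ne0$. By parts (2) and (4) of Lemma~\ref{winding}, there is $R$ such that $\ZZ z$ lies in
\[
K=\{(u,v)\in P(p/q)\times\Fix(f):\ \mathrm{dist}(u,v)\le R\}.
\]
The set $K$ is contained in $Q$, and by Lemma~\ref{closed} it is compact modulo the diagonal action of $\pi$. Now (b) follows from continuity and Lemma~\ref{winding}(3). This proves the claim.

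Fix a finite symmetric generating set of $\ZZ$, and let $C$ bound $|\lambda_s|$ on $\ZZ z$ for every generator $s$. If $f^{mk}=s_1\cdots s_\ell$, then Lemma~\ref{winding} gives
\[
k\le|\lambda_{f^{mk}}(z)|=\Bigl|\sum_{i=1}^{\ell}\lambda_{s_i}(s_{i+1}\cdots s_\ell z)\Bigr|\le C\ell .
\]
So $f$ is undistorted in $\ZZ$.
\end{proof}

To pass from $S$ to $X$ on the torus we need a standard fact.

\begin{lemma}\label{lifts}
If $S=T^2$ and $g,h\in\LL$ project to commuting maps, then $g$ and $h$ commute.
\end{lemma}

\begin{proof}
We have $hgh^{-1}=g+v$ for a lattice vector $v$, and hence $hg^kh^{-1}=g^k+kv$. Let $M_k=\sup_x\langle g^kx-x,v\rangle$. The corresponding supremum for $g^k+kv$ is $M_k+k|v|^2$. For $hg^kh^{-1}$ it is at most $M_k+2|v|\sup_x|hx-x|$. Therefore $v=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{undistorted}]
Suppose that $F$ is central and distorted in a finitely generated group $\ZZ\subset\Homeo(S)_0$. The same is then true of its powers, so we may replace $F$ by a power.

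If $S=S^2$, we may thus assume that $F$ has three fixed points. Theorem~\ref{FHper} provides a periodic point that is not fixed, and Proposition~\ref{key} gives a contradiction.

In positive genus let $\tilde\ZZ$ be the preimage of $\ZZ$ in $\LL$. It is finitely generated. We claim that $F$ has a lift $f$ that is central and distorted in $\tilde\ZZ$. In genus at least two this is clear, since $\tilde\ZZ\cong\ZZ$. On the torus we may assume that $F$ has a fixed point, and we choose $f$ with a fixed point $x$. By Lemma~\ref{lifts}, $f$ is central. If $F^k$ is a word of length $\ell$, then $f^k=Tw$, where $w$ is the same word in chosen lifts of the generators and $T\in\pi$. Evaluating at $x$ shows that $T$ has length $O(\ell)$. So $f$ is distorted, as claimed.

Each generator of $\tilde\ZZ$ has bounded displacement, so the maximal displacement of $f^k$ is $o(k)$. Thus $F$ is Hamiltonian, and by Theorem~\ref{FHper} it has a point of some period $q>1$. A lift $c$ of this point satisfies $f^qc=Tc$ for some $T\in\pi$, and so $f^{qk}c=T^kc$. Nontrivial elements of $\pi$ have positive translation length, so $T$ is trivial. Hence $c$ is a periodic point of $f$ that is not fixed. This contradicts Proposition~\ref{key}.
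\end{proof}

\begin{ex}\label{ex:lip}
Theorem~\ref{main} fails on every $S$ if $\phi(F)$ is only assumed to be an area preserving bi-Lipschitz homeomorphism. In an area preserving chart take disjoint round disks $D_i$, $i\in\Z$, lined up along a segment and shrinking to its two endpoints. Let $H$ be a homeomorphism supported in the chart that maps each $D_i$ onto $D_{i+1}$ by a similarity. Let $\tau$ be a nontrivial smooth radial twist supported in the interior of $D_0$. Define
\[
F=H^i\tau H^{-i}\quad\text{and}\quad G=F^i\quad\text{on }D_i,
\]
and let both maps be the identity elsewhere. Then $F=[G,H]$ has infinite order and commutes with $G$ and $H$. It is bi-Lipschitz, preserves area, and has infinitely many fixed points. The group $\G=\Homeo(S)_0$ contains $G$ and $H$, and it is simple \cite{Fi}.

Invariance of area under $\phi(F)$ cannot be dropped either, as the projective action of $SL(3,\Z)$ on $S^2$ shows.
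\end{ex}

We can now prove the main result.

\begin{proof}[Proof of Theorem~\ref{main}]
If $\phi(F)$ has finite order, then $\ker\phi$ is infinite, so it has finite index and we are done. Assume that $\phi(F)$ has infinite order, and write $F=[G,H]$ as in the introduction.

We first reduce to maps isotopic to the identity, as in \cite{FH1}. Nilpotent subgroups of the mapping class group of $S$ are virtually abelian \cite{BLM}. By \eqref{eq:heis}, a nontrivial power of $F$ therefore lies in the normal subgroup $\phi^{-1}(\Homeo(S)_0)$. This subgroup is infinite, so it has finite index, and it contains $G^k$ and $H^k$ for some $k\ge1$. A map is a pseudo-rotation if and only if its positive powers are. So we may replace $G,H,F$ by $G^k,H^k,F^{k^2}$ and assume that $\phi(G),\phi(H)\in\Homeo(S)_0$.

If $S=T^2$, choose lifts $g,h\in\LL$ of $\phi(G),\phi(H)$. By Lemma~\ref{lifts} they commute with $f=[g,h]$, so $f^{k^2}=[g^k,h^k]$ has displacement $O(k)$. Hence $\phi(F)$ is Hamiltonian, and it has a periodic point by Theorem~\ref{FHper}.

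Finally, $\phi(F)$ is central and distorted in the group generated by $\phi(G)$ and $\phi(H)$. By Theorem~\ref{undistorted}, $S=S^2$ and $\phi(F)$ is a pseudo-rotation.
\end{proof}

\section{Pseudo-rotations}

Let $F$ be a pseudo-rotation. Blowing up its two fixed points gives an area preserving homeomorphism of the closed annulus with no interior periodic points. Write $A=\R/\Z\times(0,1)$ for the interior, $\tilde A=\R\times(0,1)$ for its universal cover, $p_1$ for the first coordinate, and $T$ for the unit translation. By theorems of Franks \cite{F1,F2}, the rotation set of a lift $\tilde F$ is a single irrational number $\alpha$. That is,
\begin{equation}\label{eq:pseudo}
p_1(\tilde F^k\tilde u)-p_1(\tilde u)=k\alpha+o(k)\qquad\text{uniformly in }\tilde u .
\end{equation}

\begin{remark}\label{rem:FH}
Suppose that $G$ and $H$ are diffeomorphisms that commute with $F=[G,H]$. Then $F$ is not a pseudo-rotation. Otherwise $G^2$ and $H^2$ would fix both fixed points of $F$ and act, preserving orientation, on the circle of directions at one of them. Rotation number is a homomorphism on nilpotent groups of orientation preserving circle homeomorphisms. So $F^4=[G^2,H^2]$ would have rotation number zero on this circle, contrary to \eqref{eq:pseudo}.
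\end{remark}

For homeomorphisms $G$ and $H$ this fails.

\begin{ex}[Calegari; see {\cite[Example 1.13]{FH3}}]\label{ex:cal}
Let $\alpha$ be irrational. On $\R/\Z\times\R$ put $G(x,y)=(x+y,y)$ and $H(x,y)=(x,y+\alpha)$. Their commutator is $F(x,y)=(x+\alpha,y)$, which commutes with both. Adding two points gives an action of the Heisenberg group on $S^2$ in which $F$ is a rigid irrational rotation. So the second alternative of Theorem~\ref{main} occurs for the simple group $\Homeo(S^2)_0$.
\end{ex}

In $SL(n,\Z)$ the element $F$ has conjugates that commute with it, and this is enough to exclude such examples.

\begin{prop}\label{three}
Let $F$ be a pseudo-rotation, let $F'$ be a homeomorphism of $S^2$ commuting with $F$, and let $j\ge3$. Then $F'$ and $F^jF'$ cannot both be topologically conjugate to $F$.
\end{prop}

We want to add rotation numbers. The usual argument uses a common invariant measure on a compact set, and here there may be none in $A$. The following lemma takes its place.

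\begin{lemma}\label{triangle}
Let $C_0,C_1,C_2$ be essential simple closed curves in $A$, any two of which meet. Let $c_i\colon\R\to\tilde A$ parametrize their lifts, with $c_i(t+1)=Tc_i(t)$. Then there are real numbers $s_i,s_i'$ with $|s_i-s_i'|\le1$, and $\epsilon\in\{-1,0,1\}$, such that
\[
c_0(s_0')=c_1(s_1),\qquad c_1(s_1')=c_2(s_2),\qquad c_2(s_2')=c_0(s_0+\epsilon).
\]
\end{lemma}

\begin{proof}
If the three curves have a common point, lift it and take $s_i=s_i'$ and $\epsilon=0$. Otherwise $C_2$ contains an arc $\gamma_2$ from a point $v\in C_1\setminus C_0$ to a point $u\in C_0\setminus C_1$ whose interior misses $C_0\cup C_1$. Let $\gamma_0$ follow $C_0$ from $u$ until it first meets $C_1$, at a point $w$. Let $\gamma_1$ be an embedded arc of $C_1$ from $w$ to $v$.

The loop $\gamma_0\gamma_1\gamma_2$ is simple, so its degree $\epsilon$ is $0$ or $\pm1$. Lift it to a path in $\tilde A$. The lift of $\gamma_i$ runs along $c_i$, from a parameter $s_i$ to a parameter $s_i'$. Since $\gamma_i$ is embedded, $|s_i-s_i'|\le1$. The three equations say that these lifts join up and that the last ends at $T^\epsilon$ of the starting point.
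\end{proof}

\begin{proof}[Proof of Proposition~\ref{three}]
Suppose that both maps are conjugate to $F$, and let $\Pi=\Per(F)$. If $F'=\gamma F\gamma^{-1}$, then $F'$ preserves $\Pi$ because it commutes with $F$. So $\Pi\subset\Per(F')=\gamma\Pi$, and hence $\gamma\Pi=\Pi$. The same applies to $F^jF'$. Thus the maps
\[
f_1=F^j,\qquad f_2=F',\qquad f_3=f_1f_2
\]
restrict to homeomorphisms of $A$ that are isotopic to the identity, and $f_2,f_3$ are conjugate to $F$ by homeomorphisms of $A$. Each $f_i$ preserves a finite measure of full support, so all of its iterates have the intersection property.

Let $h$ be a homeomorphism of $A$ isotopic to the identity. Say that a lift $\tilde h$ has \emph{return speed} $\rho$ if, for every compact $K\subset A$,
\[
p_1(\tilde h^k\tilde u)-p_1(\tilde u)=k\rho+o(k),
\]
uniformly over those $\tilde u$ for which both $u$ and $h^ku$ lie in $K$. If all iterates of $h$ have the intersection property, such points exist for every $k$ once $K$ contains an essential curve, so $\rho$ is unique. For any homeomorphism $\gamma$ of $A$ we have $p_1\circ\tilde\gamma=\pm p_1+O(1)$ over compact sets, with the plus sign if $\gamma$ is isotopic to the identity. So conjugation by $\tilde\gamma$ multiplies return speeds by this sign.

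Choose lifts $\tilde f_1,\tilde f_2$, and put $\tilde f_3=\tilde f_1\tilde f_2$. By \eqref{eq:pseudo} and the preceding paragraph, these have return speeds
\begin{equation}\label{eq:speeds}
\rho_1\equiv j\alpha,\qquad\rho_2\equiv\pm\alpha,\qquad\rho_3\equiv\pm\alpha\pmod 1 .
\end{equation}
The map $\tilde f_2\tilde f_1\tilde f_2^{-1}$ is a lift of $f_1$ with return speed $\rho_1$, so it equals $\tilde f_1$. Therefore $\tilde f_3^k=\tilde f_1^k\tilde f_2^k$.

Let $c_0(t)=(t,\frac12)$, $c_1=\tilde f_1^kc_0$ and $c_2=\tilde f_3^kc_0$. Their projections $C_0,C_1,C_2$ meet pairwise by the intersection property; note that $C_1\cap C_2=f_1^k(C_0\cap f_2^kC_0)$. Take $s_i,s_i',\epsilon$ from Lemma~\ref{triangle}. Its three equations become
\[
c_0(s_0')=\tilde f_1^kc_0(s_1),\qquad c_0(s_1')=\tilde f_2^kc_0(s_2),\qquad c_0(s_0+\epsilon)=\tilde f_3^kc_0(s_2').
\]
Each describes a return to the compact set $C_0$. Hence
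\[
s_0'-s_1=k\rho_1+o(k),\qquad s_1'-s_2=k\rho_2+o(k),\qquad s_0+\epsilon-s_2'=k\rho_3+o(k).
\]
The sum of the first two left sides differs from the third by at most $4$. Letting $k\to\infty$ gives $\rho_3=\rho_1+\rho_2$. By \eqref{eq:speeds}, one of $j\alpha$, $(j-2)\alpha$ and $(j+2)\alpha$ is an integer. This is impossible, because $\alpha$ is irrational and $j\ge3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{lattice}]
Denote the action by $\phi$ and the given transvection by $F$. After conjugating the action we may assume that $\phi(F)\in\Diff_\omega(S)$. Write $E_{ab}(t)=I+t\,e_ae_b^*$ for $a\ne b$. After conjugating $\Gamma$ in $SL(n,\Z)$ we may assume that $F=E_{1n}(m)$ with $m\ne0$. Choose $N\ge2$ such that every $E_{ab}(N)$ lies in $\Gamma$.

The matrices $E_{12}(Nm)$ and $E_{2n}(N)$ generate a Heisenberg subgroup of $\Gamma$ with center generated by $F^{N^2}$. By Theorem~\ref{main}, it remains only to exclude that $S=S^2$ and $\phi(F)$ is a pseudo-rotation. Put
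\[
F'=E_{n2}(N)\,F\,E_{n2}(-N)=I+m\,e_1(e_n^*-Ne_2^*).
\]
Then $F'$ commutes with $F$, and
\[
E_{2n}(N)\,F'\,E_{2n}(-N)=I+m\,e_1\bigl((1+N^2)e_n^*-Ne_2^*\bigr)=F^{N^2}F' .
\]
So $F'$ and $F^{N^2}F'$ are both conjugate to $F$ in $\Gamma$. Since $N^2\ge4$, Proposition~\ref{three} shows that $\phi(F)$ is not a pseudo-rotation.
\end{proof}

\end{document}
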